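\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\U}{\mathbf U}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\De}{\Delta}
\DeclareMathOperator*{\einf}{ess\,inf}

\begin{document}

\title[Interpolation of Hardy spaces in three variables]
{Littlewood--Paley sums and interpolation of Hardy spaces in three complex variables}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study real interpolation between $H^1$ and $H^\infty$ in three complex variables. An analytic function belongs to $(H^1,H^\infty)_{1-1/p,q}$ as soon as the sum of the moduli of its Littlewood--Paley pieces in two of the variables lies in $L^{p,q}$. This includes the weak case $q=\infty$. We also show that a sequence satisfying the Carleson--Chang condition becomes a finite union of interpolating sequences after an arbitrarily small part of its mass is removed, and that this is false in four variables. Both results rest on a majority argument. The interpolation problem with the square function in place of the sum is not settled here.
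\end{abstract}

\maketitle

\section{Introduction}

This paper concerns strong and weak Hardy spaces of three complex variables, and the question of whether they are interpolation spaces between $H^1$ and $H^\infty$.

Fefferman, Rivi\`ere and Sagher \cite{FRS} identified the real interpolation spaces of the real-variable Hardy spaces. He \cite{He} completed their argument for the weak spaces $H^{p,\infty}$ and deduced a square function characterization of these spaces. For analytic functions the endpoint $H^\infty$ is much harder, since truncation destroys analyticity. Jones \cite{J} proved that in one variable
\begin{equation}\label{jones}
(H^1,H^\infty)_{\theta,q}=H^{p,q},\qquad \theta=1-1/p ,
\end{equation}
and other proofs were given by Pisier \cite{P} and Bourgain \cite{B2}. On polydiscs, Xu \cite{X} treated finite exponents, and Kislyakov and Xu \cite{KX} reached $H^\infty$ on the bidisc. Their method handles one variable by a weak type $(1,1)$ estimate and the other by outer functions, which leaves no tool for a third. The problem in three or more variables is recorded as open in \cite{KZ}.

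We work on $\U^3$, the model of the tridisc in which $\U$ is the upper half-plane. Let $\psi$ be a Schwartz function on $\R$ such that $\widehat\psi$ is supported in $[\frac12,2]$ and $\sum_{j\in\Z}\widehat\psi(2^{-j}\xi)=1$ for $\xi>0$. Let $\De_{j,k}$ be the operator on $\R^3$ with symbol $\widehat\psi(2^{-j}\xi_1)\widehat\psi(2^{-k}\xi_2)$, and set
$$
S_r f=\Big(\sum_{j,k\in\Z}|\De_{j,k}f|^r\Big)^{1/r},\qquad r=1,2 .
$$
The third variable is not decomposed. Littlewood--Paley theory gives $\|f\|_{L^{p,q}}\approx\|S_2f\|_{L^{p,q}}$ for $f\in H^{p,q}(\U^3)$. Our main result is the following.

\begin{theorem}\label{main}
Let $1<p<\infty$, $1\le q\le\infty$ and $\theta=1-1/p$. If $f\in H^{p,q}(\U^3)$ and $S_1f\in L^{p,q}(\R^3)$, then $f\in (H^1(\U^3),H^\infty(\U^3))_{\theta,q}$ and
$$
C^{-1}\|S_2f\|_{L^{p,q}}\le \|f\|_{(H^1,H^\infty)_{\theta,q}}\le C\,\|S_1f\|_{L^{p,q}},
$$
where $C$ depends only on $p$, $q$ and $\psi$.
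\end{theorem}

The right-hand inequality is the new one. It loses nothing in $p$ or $q$, it puts no restriction on the spectrum of $f$, and it contains Jones's identity in one variable (Remark \ref{rem}). It does fall short of \eqref{jones} on $\U^3$, which is the same inequality with $S_2$ in place of $S_1$. We neither prove nor disprove that statement.

For the related problem of interpolating sequences, the method gives a result that is sharp in the dimension. For $z\in\U^n$ let $R_z$ be the open box with center $\operatorname{Re}z$ and side lengths $\operatorname{Im}z_1,\dots,\operatorname{Im}z_n$. The \emph{mass} of a countable set $Z\subset \U^n$ is $m(Z)=\sum_{z\in Z}|R_z|$. The set $Z$ is \emph{interpolating with constant $B$} if every $a\in\ell^\infty(Z)$ is the restriction of an $H^\infty$ function of norm at most $B\|a\|_\infty$. Varopoulos \cite{V} showed that interpolating sets satisfy the Carleson--Chang condition \cite{Ch}:
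\begin{equation}\label{chang}
\sum_{z\in Z,\ R_z\subset\Omega}|R_z|\le A\,|\Omega|\qquad\text{for all open }\Omega\subset\R^n .
\end{equation}
For $n=1$, Carleson's theorem \cite{Ca} says that \eqref{chang} and separation imply interpolation. For $n\ge2$ they do not, by an example of Berndtsson, Chang and Lin \cite{BCL}; see \cite{CD} for a recent account. In three variables the failure involves only a small part of the mass.

\begin{theorem}\label{seq}
Let $Z\subset\U^3$ have finite mass and satisfy \eqref{chang}, and let $0<\ve<1$. Then $Z$ has a subset of mass at least $(1-\ve)m(Z)$ that is a union of at most $CA\ve^{-2}$ sets, each interpolating with constant $CA\ve^{-1}$. Here $C$ is absolute.

In $\U^4$ this is false, with any bounds depending only on $A$ and $\ve$.
\end{theorem}

Both theorems come from Theorem \ref{damp} in Section \ref{mol}. Given two boxes in $\R^3$, one of them is at least as long as the other in two directions. Seen from the other box, it is therefore a slab, and a slab can be avoided by an outer function of one variable. We let every box avoid all the boxes that it sees as slabs.

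Outer cut-off functions of the kind we use go back to Bourgain \cite{B1}; see also \cite{KX,KZ}. Damping each term of a series by the sum of its predecessors is the idea behind Jones's formula in \cite{J}. We replace his linear order by a majority relation that is not transitive. Such relations are studied in combinatorics as majority tournaments \cite{ABKKW}.

\section{Background}

For $1\le p\le\infty$, $H^p(\U^n)$ is the space of $f\in L^p(\R^n)$ whose Fourier transform is supported in $[0,\infty)^n$. For $1<p<\infty$, the space $H^{p,q}(\U^n)$ is defined in the same way from the Lorentz space $L^{p,q}$, and $H^{p,\infty}$ is the weak Hardy space. We identify these functions with their Poisson integrals, which are holomorphic in $\U^n$. We write
$$
K(t,f)=\inf\{\|f_0\|_{H^1}+t\|f_1\|_{H^\infty}:\ f=f_0+f_1\}.
$$
The norm of $f$ in $(H^1,H^\infty)_{\theta,q}$ is the $L^q(dt/t)$ norm of $t^{-\theta}K(t,f)$. The Riesz projection on the line is denoted by $P$. For the standard facts in this section see \cite{Ga,Gr}.

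For an interval $I$ with center $c_I$ and a box $R=I^1\times I^2\times I^3$, put
$$
\om_I(x)=\Big(1+\frac{|x-c_I|^2}{|I|^2}\Big)^{-1},\qquad
\om_R(x)=\prod_{i=1}^3\om_{I^i}(x_i).
$$
Then $\om_I\ge\frac45$ on $I$, and $\om_I/(\pi|I|)$ is the Poisson kernel at $c_I+i|I|$. From $1+(a+b)^2\le2(1+a^2)(1+b^2)$ we get
\begin{equation}\label{peetre}
\frac{\om_I(x)}2\le\frac{\om_{I'}(x)}{\om_{I'}(c_I)}\le\frac2{\om_I(x)}
\qquad\text{whenever }|I'|\ge|I| .
\end{equation}

\begin{definition}
A \emph{molecular series} is a countable sum $\sum_\nu f_\nu$, where $f_\nu\in H^\infty(\U^3)$ and $|f_\nu|\le\la_\nu\om_{R_\nu}^3$ for some boxes $R_\nu$ and numbers $\la_\nu>0$. Its \emph{majorant} is $\sigma=\sum_\nu\la_\nu\om_{R_\nu}$.
\end{definition}

Let $M$ be the uncentered Hardy--Littlewood maximal operator on $\R$. Let $A_1(Q)$ be the set of nonzero locally integrable $v\ge0$ with $Mv\le Qv$ a.e. For such $v$ we have $v(x)\ge c_v/(1+|x|)$, and $M$ is bounded on $L^2(v)$ with norm at most $C_Q$. By the reverse H\"older inequality there is $s=s(Q)>1$ such that $v^s\in A_1(C_Q)$. Since $\int g\,\om_I\le C|I|\inf_IMg$ for $g\ge0$, it follows that
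\begin{equation}\label{rh}
\int v\,\om_I\le C_Q\,v(I),\qquad
\Big(\frac1{|I|}\int v^s\om_I\Big)^{1/s}\le C_Q\einf_I v\le C_Q\frac{v(I)}{|I|}.
\end{equation}

Finally, let $\mathcal H$ be the space of functions $c$ on $\R$ with $c(x)/(x+i)\in H^1(\U)$. It is closed in $L^1(dx/(1+|x|))$. Each $c\in\mathcal H$ is the boundary function of its Cauchy integral, and in $\U$ the function $|c|^{1/2}$ is at most the Poisson integral of its boundary values.

\section{Properties of analytic molecules}\label{mol}

We need one cut-off function and one combinatorial inequality.

\begin{lemma}\label{cut}
Let $I$ be an interval, and let $h\ge0$ satisfy $\int\om_I\log^+h<\infty$. Then there is $\Phi\in H^\infty(\U)$ with
$$
|\Phi|\le3\min(1,h^{-2}),\qquad \int|1-\Phi|\,\om_I\le4\int\om_I\log^+h .
$$
\end{lemma}

\begin{proof}
Let $z=c_I+i|I|$ and $d\rho=\om_I\,dx/(\pi|I|)$. Let $O$ be the outer function with $|O|=\min(1,h^{-2})$ and $O(z)>0$, so that $O(z)=\exp(-2\int\log^+h\,d\rho)$. Then
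$$
\int|1-O|^2d\rho\le2-2O(z)\le4\int\log^+h\,d\rho .
$$
Take $\Phi=1-(1-O)^2=O(2-O)$.
\end{proof}

\begin{lemma}\label{tour}
Let $b_\nu\ge0$ be a countable family. Suppose that index sets $\mathcal A(\nu)$ are given such that for all $\mu,\nu$, equal or not, either $\mu\in\mathcal A(\nu)$ or $\nu\in\mathcal A(\mu)$. Put $d_\nu=\sum_{\mu\in\mathcal A(\nu)}b_\mu$. Then for every $\gamma>0$,
$$
\sum_\nu b_\nu\min(1,\gamma^2d_\nu^{-2})\le4\gamma .
$$
\end{lemma}

\begin{proof}
If $E$ is a finite set of indices with $d_\nu\le t$ on $E$, then
$$
\Big(\sum_{\nu\in E}b_\nu\Big)^2\le2\sum_{\nu\in E}b_\nu d_\nu\le2t\sum_{\nu\in E}b_\nu .
$$
Hence $\sum_{d_\nu\le t}b_\nu\le2t$. Multiply this by $2\gamma^2t^{-3}$ and integrate over $t>\gamma$.
\end{proof}

The next theorem is the only step that depends on the number of variables being at most three.

\begin{theorem}\label{damp}
Let $R_\nu$ be countably many boxes in $\R^3$, let $\la_\nu>0$, and put $\sigma=\sum_\nu\la_\nu\om_{R_\nu}$. Let $\al>0$, and suppose that $\int\sigma\log^+(\sigma/\al)<\infty$. Then there are $\Phi_\nu\in H^\infty(\U^3)$ such that
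\begin{gather}
\sum_\nu\la_\nu\om_{R_\nu}^3|\Phi_\nu|\le C\al\quad\text{a.e.},\label{d1}\\
\sum_\nu\la_\nu\int\om_{R_\nu}|1-\Phi_\nu|\le C\int\sigma\log^+\frac\sigma\al ,\label{d2}
\end{gather}
where $C$ is absolute.
\end{theorem}

\begin{proof}
Write $R_\nu=I^1_\nu\times I^2_\nu\times I^3_\nu$ and $\om_\nu=\om_{R_\nu}$, and let $c^j_\nu$ be the center of $I^j_\nu$. Define
$$
\mathcal A_i(\nu)=\{\mu:\ |I^j_\mu|\ge|I^j_\nu|\text{ for both }j\ne i\},\qquad
\mathcal A(\nu)=\bigcup_{i=1}^3\mathcal A_i(\nu).
$$
When two boxes are compared side by side, at least two of the three comparisons go the same way. So the sets $\mathcal A(\nu)$ satisfy the hypothesis of Lemma \ref{tour}. Introduce the functions of one variable
$$
h^i_\nu(t)=\sum_{\mu\in\mathcal A_i(\nu)}\la_\mu\,\om_{I^i_\mu}(t)\prod_{j\ne i}\om_{I^j_\mu}(c^j_\nu).
$$

Suppose that $x_j\in I^j_\nu$ for both $j\ne i$. The left inequality in \eqref{peetre} gives $h^i_\nu(x_i)\le(\frac52)^2\sigma(x)\le7\sigma(x)$. Integrating over these $x$, we obtain
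\begin{equation}\label{cost}
\prod_{j\ne i}|I^j_\nu|\int_\R\om_{I^i_\nu}\log^+\frac{h^i_\nu}{7\al}
\le2\int_{\R^3}\om_\nu\log^+\frac\sigma\al .
\end{equation}
The right side is finite because $\la_\nu\om_\nu\le\sigma$. Let $\Phi^i_\nu$ be the function that Lemma \ref{cut} provides for $I^i_\nu$ and $h^i_\nu/(7\al)$, and set
$$
\Phi_\nu(x)=\Phi^1_\nu(x_1)\Phi^2_\nu(x_2)\Phi^3_\nu(x_3).
$$
We have $|1-\Phi_\nu|\le9\sum_i|1-\Phi^i_\nu|$. Thus Lemma \ref{cut} and \eqref{cost} give
$$
\int\om_\nu|1-\Phi_\nu|\le C\int\om_\nu\log^+\frac\sigma\al .
$$
Multiplying by $\la_\nu$ and summing proves \eqref{d2}.

To prove \eqref{d1}, fix $x$, put $b_\nu=\la_\nu\om_\nu(x)$, and define $d_\nu$ as in Lemma \ref{tour}. For $\mu\in\mathcal A_i(\nu)$, apply the right inequality in \eqref{peetre} in the two variables $x_j$ with $j\ne i$. Summing over $\mu$ and $i$ yields
$$
d_\nu\le\frac4{\om_\nu(x)}\sum_{i=1}^3h^i_\nu(x_i).
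$$
So $h^i_\nu(x_i)\ge\om_\nu(x)d_\nu/12$ for some $i$. With $\gamma=84\al$, for almost every $x$ we therefore have
$$
\om_\nu(x)^2|\Phi_\nu(x)|\le27\,\om_\nu(x)^2\min\Big(1,\frac{\gamma^2}{\om_\nu(x)^2d_\nu^2}\Big)
\le27\min(1,\gamma^2d_\nu^{-2}).
$$
Now \eqref{d1} follows from Lemma \ref{tour}.
\end{proof}

Next we decompose a function of one variable into bounded analytic pieces. It matters that a single decomposition serves all weights in $A_1(Q)$.

\begin{proposition}\label{one}
Let $v_0\in A_1(Q)$ and $c\in\mathcal H\cap L^1(v_0)$. Then $c=\sum_lb_l$ a.e., where $b_l\in H^\infty(\U)$ and $|b_l|\le\mu_l\,\om_{K_l}^3$ for some intervals $K_l$, and
$$
\sum_l\mu_l\int\om_{K_l}v\le C_Q\int|c|\,v\qquad\text{for every }v\in A_1(Q).
$$
\end{proposition}

\begin{proof}
We first produce real-variable atoms, following Coifman \cite{Co}. Let
$$
c^*(x)=\sup\{|c(t+iy)|:\ |t-x|<2y\}.
$$
Since $c^*\le C(M|c|^{1/2})^2$, we have
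\begin{equation}\label{max}
\int c^*v\le C_Q\int|c|\,v,\qquad v\in A_1(Q).
\end{equation}
The open set $\Omega_n=\{c^*>2^n\}$ has finite $v_0$-measure, so its components are bounded intervals.

Let $K$ be a component, and consider the isosceles right triangle in $\overline{\U}$ with hypotenuse $K$. On its two other sides $|c|\le2^n$, because the endpoints of $K$ are not in $\Omega_n$. Cauchy's theorem then gives
$$
\Big|\int_Kc(x)(x-c_K)^r\,dx\Big|\le C\,2^n|K|^{r+1},\qquad r=0,\dots,4 .
$$
Hence the polynomial $p_K$ of degree at most $4$ that has the same moments as $c$ on $K$, up to order $4$, satisfies $|p_K|\le C2^n$ on $K$.

Let $g_n$ equal $c$ off $\Omega_n$, and $p_K$ on each component $K$. Then $|g_n|\le C\min(2^n,c^*)$. By dominated convergence in $L^1(v_0)$, $g_n\to c$ as $n\to\infty$ and $g_n\to0$ as $n\to-\infty$. The difference $g_{n+1}-g_n$ vanishes off $\Omega_n$, and on each component of $\Omega_n$ its moments vanish up to order $4$. After relabelling,
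\begin{equation}\label{atoms}
c=\sum_lt_la_l,\qquad |a_l|\le\chi_{K_l},\qquad \sum_lt_l\chi_{K_l}\le Cc^*,
\end{equation}
where $t_l>0$ and each $a_l$ has vanishing moments up to order $4$.

Let $a$ be one of these atoms, let $K$ be its interval, and put $u=|Pa|/\om_K^3$. The moment conditions give $u\le C$ off $2K$. As $P$ is bounded on $L^r$,
$$
\int u^r\om_K\le C_r|K|,\qquad 1\le r<\infty .
$$
Fix $r$ with $2/r+1/s=1$, where $s$ is as in \eqref{rh}. H\"older's inequality gives $\int|Pa|\,v\le C_Qv(K)$. So $\sum_lt_lPa_l$ converges in $L^1(v_0)$ to an element of $\mathcal H$. This element has the same Cauchy integral in $\U$ as $c$, and hence it equals $c$.

Let $L>1$, and apply Lemma \ref{cut} to $K$ and $h=u/L$. The resulting $\Phi$ satisfies
$$
|\Phi\,Pa|\le3L\,\om_K^3,\qquad \int|1-\Phi|\,\om_K\le C|K|/L .
$$
Using $|1-\Phi|\le4$, H\"older's inequality and \eqref{rh}, we get
\begin{align*}
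\int|(1-\Phi)Pa|\,v
&\le\Big(\int|1-\Phi|^r\om_K\Big)^{\frac1r}\Big(\int u^r\om_K\Big)^{\frac1r}\Big(\int v^s\om_K\Big)^{\frac1s}\\
&\le C_QL^{-1/r}v(K).
\end{align*}
Write $c=\sum_lt_l\Phi_lPa_l+c_1$. By \eqref{max} and \eqref{atoms}, we can choose $L=L(Q)$ so that
$$
\int|c_1|\,v\le\frac12\int|c|\,v\qquad\text{for all }v\in A_1(Q).
$$
By \eqref{rh}, \eqref{max} and \eqref{atoms}, the terms $t_l\Phi_lPa_l$ satisfy the estimates in the statement. Since $c_1\in\mathcal H\cap L^1(v_0)$, we may repeat the construction with $c_1$, and so on. The estimates form a geometric series, and the remainders tend to zero in $L^1(v_0)$.
\end{proof}

\section{Two interpolation results}

The first result estimates the $K$-functional of a molecular series. In this section $\sigma^*$ is the decreasing rearrangement of $\sigma$.

\begin{theorem}\label{kf}
Let $1<p<\infty$, $1\le q\le\infty$ and $\theta=1-1/p$. Let $f=\sum_\nu f_\nu$ be a molecular series whose majorant $\sigma$ lies in $L^{p,q}(\R^3)$. Then $f\in H^1+H^\infty$ and
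\begin{equation}\label{K}
K(t,f)\le C\int_0^t\sigma^*(s)\log\frac{et}s\,ds,\qquad t>0 .
\end{equation}
Consequently $\|f\|_{(H^1,H^\infty)_{\theta,q}}\le C_p\|\sigma\|_{L^{p,q}}$.
\end{theorem}

\begin{proof}
Let $\al=t^{-1}\int_0^t\sigma^*$. Then $\sigma^*(s)\le\al$ for $s\ge t$, and $\sigma^*(s)\le\al t/s$ for $s<t$. Therefore
$$
\int\sigma\log^+\frac\sigma\al\le\int_0^t\sigma^*(s)\log\frac ts\,ds<\infty .
$$
Take the functions $\Phi_\nu$ of Theorem \ref{damp} and write
$$
f=\sum_\nu f_\nu(1-\Phi_\nu)+\sum_\nu f_\nu\Phi_\nu .
$$
By \eqref{d2}, the first series converges in $H^1$, and its norm is at most $C\int\sigma\log^+(\sigma/\al)$. By \eqref{d1}, the second converges boundedly almost everywhere. Its sum is therefore in $H^\infty$, with norm at most $C\al$. This proves \eqref{K}.

Rewrite \eqref{K} as
$$
t^{-\theta}K(t,f)\le C\int_0^1t^{1/p}\sigma^*(ut)\log\frac eu\,du .
$$
Minkowski's inequality in $L^q(dt/t)$ bounds the norm of the left side by $C\|\sigma\|_{L^{p,q}}\int_0^1u^{-1/p}\log(e/u)\,du$, and this integral is finite.
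\end{proof}

The second result is Theorem \ref{seq}.

\begin{proof}[Proof of Theorem \ref{seq} in three variables]
Put $\om_z=\om_{R_z}$ and $\sigma=\sum_{z\in Z}\om_z$. We may assume that $Z$ is nonempty, so that $A\ge1$.

We begin with the usual consequence of \eqref{chang}. Let $0\le u\in L^2(\R^3)$. Its Poisson integral $u(z)=(\pi^3|R_z|)^{-1}\int u\,\om_z$ is at most $C\inf_{R_z}M_su$, where $M_s$ is the strong maximal operator. Applying \eqref{chang} to the level sets of $M_su$ gives
$$
\sum_z|R_z|\,u(z)^2\le CA\|M_su\|_2^2\le CA\|u\|_2^2 .
$$
By the Cauchy--Schwarz inequality, $\int\sigma u\le C(A\,m(Z))^{1/2}\|u\|_2$. Hence
$$
\int\sigma\log^+\frac\sigma\al\le\frac{\|\sigma\|_2^2}\al\le\frac{CA\,m(Z)}\al .
$$

Apply Theorem \ref{damp} with all $\la_z=1$. Since $\Phi_z(z)$ is a Poisson integral, \eqref{d2} yields
$$
\sum_z|R_z|\,|1-\Phi_z(z)|\le C_1A\,m(Z)/\al .
$$
Choose $\al=4C_1A/\ve$. Then $Z_1=\{z\in Z:|\Phi_z(z)|\ge\frac12\}$ has mass at least $(1-\frac\ve2)m(Z)$. For $z\in Z_1$ define
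$$
g_z(w)=\frac{\Phi_z(w)}{\Phi_z(z)}\prod_{j=1}^3\Big(\frac{z_j-\overline{z_j}}{w_j-\overline{z_j}}\Big)^6 .
$$
Then $g_z(z)=1$. On $\R^3$ the product has modulus $4^9\om_z^3$, so \eqref{d1} gives
$$
\sum_{z\in Z_1}|g_z|\le B:=CA/\ve
$$
almost everywhere on $\R^3$. By the Poisson formula the same bound holds throughout $\U^3$.

Color the points of $Z_1$ independently and uniformly with $N=\lceil4B/\ve\rceil$ colors. Discard $z$ if the sum of $|g_{z'}(z)|$ over the points $z'\ne z$ of the same color exceeds $\frac12$. The expectation of this sum is at most $B/N$, so $z$ is discarded with probability at most $\ve/2$. For some coloring, the discarded mass is therefore at most $\frac\ve2m(Z)$.

Let $Y$ consist of the remaining points of one color. The map $Ta=\sum_{z\in Y}a_zg_z$ sends $\ell^\infty(Y)$ to $H^\infty(\U^3)$ with norm at most $B$. The operator $a\mapsto(Ta)|_Y$ is within $\frac12$ of the identity, so it has an inverse of norm at most $2$. Thus $Y$ is interpolating with constant $2B$.
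\end{proof}

\begin{proof}[Proof of Theorem \ref{seq} in four variables]
For an interval $I$ put $z_I=c_I+i|I|$. Let $Z_N\subset\U^4$ consist of the points $(z_I,z_I,z_J,z_J)$, where $I,J\subset[0,1]$ are dyadic intervals with $|I||J|=2^{-N}$. There are $(N+1)2^N$ such points, and they all have the same mass.

Let $I^-$ and $I^+$ be the halves of $I$. The sets $I^-\times I^+\times J\times J$ are pairwise disjoint up to null sets, since a point of such a set determines first $I$ and then $J$. Each of them fills a quarter of its box. Hence $Z_N$ satisfies \eqref{chang} with $A=4$.

Suppose that $Y\subset Z_N$ is interpolating with constant $B$. For each choice of signs $\delta\in\{\pm1\}^Y$, take an interpolating function $G_\delta$ of norm at most $B$. For $y\in Y$ put
$$
g_y(z,w)=2^{-\#Y}\sum_\delta\delta_y\,G_\delta(z,z,w,w).
$$
Then $g_y\in H^\infty(\U^2)$, and $g_y(z_I,z_J)=1$ for the pair $I,J$ corresponding to $y$. Bessel's inequality gives $\sum_y|g_y|^2\le B^2$.

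Let $k(z,w)=(z+i)^{-1}(w+i)^{-1}$. Then $\|k\|_2^2=\pi^2$ and $|k(z_I,z_J)|\ge\frac15$. Every $F\in H^2(\U^2)$ satisfies $\|F\|_2^2\ge16\pi^2|I||J|\,|F(z_I,z_J)|^2$. Applying this to $F=g_yk$ and summing, we find
$$
\#Y\cdot\tfrac{16}{25}\pi^22^{-N}\le\sum_y\|g_yk\|_2^2\le\pi^2B^2 .
$$
So a union of $L$ such sets carries at most the fraction $2LB^2/(N+1)$ of the mass of $Z_N$. This fraction tends to zero as $N\to\infty$.
\end{proof}

The deduction of Theorem \ref{seq} from Theorem \ref{damp} works in every dimension. The example therefore shows that Theorem \ref{damp} is also false in four variables.

\section{Littlewood--Paley sums and interpolation}

It remains to expand $f$ in a molecular series whose majorant is controlled by $S_1f$.

\begin{proof}[Proof of Theorem \ref{main}]
Since $(L^1,L^\infty)_{\theta,q}=L^{p,q}$, the left-hand inequality follows from the Littlewood--Paley theorem. We prove the right-hand one.

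Choose $1<p_0<p<p_1<\infty$, so that $f\in L^{p_0}+L^{p_1}$. The multipliers $\sum_{|j|\le N}\widehat\psi(2^{-j}\xi)$ converge strongly to $P$ on $L^{p_0}$ and on $L^{p_1}$. As $f$ is analytic, $f=\sum_{j,k}\De_{j,k}f$. This series converges absolutely almost everywhere because $S_1f\in L^{p,q}$.

Let $\varphi$ be a Schwartz function such that $\widehat\varphi=1$ on $[\frac12,2]$ and $\widehat\varphi$ is supported in $[\frac14,4]$. Let $\mathcal D_j$ be the set of dyadic intervals of length $2^{-j-3}$. For $I\in\mathcal D_j$ with left endpoint $x_I$, put $\varphi_I(x)=\frac18\varphi(2^j(x-x_I))$. Then $\varphi_I\in H^\infty(\U)$ and $|\varphi_I|\le C\om_I^3$. The sampling theorem gives
\begin{equation}\label{samp}
\De_{j,k}f(x)=\sum_{I\in\mathcal D_j,\,J\in\mathcal D_k}\varphi_I(x_1)\varphi_J(x_2)\,c_{I,J}(x_3),
\end{equation}
where $c_{I,J}(t)=\De_{j,k}f(x_I,x_J,t)$. Each $c_{I,J}$ lies in $L^{p_0}(\R)+L^{p_1}(\R)$ and has spectrum in $[0,\infty)$, so it belongs to $\mathcal H$. Convolution with the corresponding dilates of $\varphi$ reproduces $\De_{j,k}f$, and hence
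\begin{equation}\label{coef}
|c_{I,J}(t)|\le\frac C{|I||J|}\iint|\De_{j,k}f(y_1,y_2,t)|\,\om_I(y_1)\om_J(y_2)\,dy_1dy_2 .
\end{equation}

We now use Rubio de Francia's algorithm. Let $M_i$ denote $M$ acting in the variable $x_i$. The operator $\mathcal M=M_1+M_2+M_3$ is bounded on $L^{p',q'}(\R^3)$, which we equip with an equivalent lattice norm. Let $Q$ be twice the norm of $\mathcal M$. Let $\mathcal W$ be the set of nonzero $v\ge0$ in $L^{p',q'}$ such that $M_iv\le Qv$ for $i=1,2,3$. Every nonzero $u\ge0$ in $L^{p',q'}$ is dominated by
$$
v=\sum_{n\ge0}Q^{-n}\mathcal M^nu\in\mathcal W,\qquad\|v\|_{L^{p',q'}}\le2\|u\|_{L^{p',q'}} .
$$

For $v\in\mathcal W$ set
$$
v_{I,J}(t)=\iint v(x_1,x_2,t)\,\om_I(x_1)\om_J(x_2)\,dx_1dx_2 .
$$
This function is locally integrable, and it belongs to $A_1(Q)$ by Minkowski's inequality. We also have
$$
\sum_{I\in\mathcal D_j}|I|^{-1}\om_I(x)\om_I(y)\le C\,2^j(1+2^j|x-y|)^{-2}.
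$$
Combining this with \eqref{coef}, we obtain
\begin{equation}\label{sum}
\begin{split}
\sum_{I\in\mathcal D_j,\,J\in\mathcal D_k}\int|c_{I,J}|\,v_{I,J}
&\le C\int|\De_{j,k}f|\,M_1M_2v\\
&\le CQ^2\int|\De_{j,k}f|\,v .
\end{split}
\end{equation}

Fix one $v^0\in\mathcal W$. By \eqref{sum}, $c_{I,J}\in L^1(v^0_{I,J})$, so Proposition \ref{one} applies to $c_{I,J}$. Insert its decomposition into \eqref{samp}. This expresses $f$ as a molecular series whose terms are $\varphi_I(x_1)\varphi_J(x_2)b_l(x_3)$, whose boxes are $I\times J\times K_l$, and whose coefficients are $C\mu_l$. Let $\sigma$ be its majorant. For every $v\in\mathcal W$, Proposition \ref{one} and \eqref{sum} give
$$
\int\sigma v\le C\sum_{j,k}\ \sum_{I\in\mathcal D_j,\,J\in\mathcal D_k}\int|c_{I,J}|\,v_{I,J}\le C\int(S_1f)\,v .
$$
Therefore $\int\sigma u\le C\|S_1f\|_{L^{p,q}}\|u\|_{L^{p',q'}}$ for all $u\ge0$. By duality,
$$
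\|\sigma\|_{L^{p,q}}\le C\|S_1f\|_{L^{p,q}} .
$$
In particular the molecular series converges absolutely almost everywhere, so the order of summation is immaterial. Theorem \ref{kf} completes the proof.
\end{proof}

\begin{corollary}
Let $T$ be a sublinear operator defined on $H^1(\U^3)+H^\infty(\U^3)$. Suppose that $T$ maps $H^1$ to $L^{1,\infty}$ with constant $B_0$, and $H^\infty$ to $L^\infty$ with constant $B_1$. Then for $1<p<\infty$, $1\le q\le\infty$ and $f\in H^{p,q}(\U^3)$,
$$
\|Tf\|_{L^{p,q}}\le C\,B_0^{1/p}B_1^{1-1/p}\|S_1f\|_{L^{p,q}} .
$$
\end{corollary}

\begin{proof}
For any decomposition $f=f_0+f_1$ we have
$$
(Tf)^*(t)\le B_0t^{-1}\|f_0\|_{H^1}+B_1\|f_1\|_{H^\infty}.
$$
Thus $(Tf)^*(t)\le B_0t^{-1}K(tB_1/B_0,f)$. Multiply by $t^{1/p}$, take norms in $L^q(dt/t)$, and apply Theorem \ref{main}.
\end{proof}

\begin{remark}\label{rem}
Let $c\in H^{p,q}(\U)$ and $f(x)=\psi(x_1)\psi(x_2)c(x_3)$. Only finitely many $\De_{j,k}f$ are nonzero, so $\|S_1f\|_{L^{p,q}}\le C\|c\|_{L^{p,q}}$. Choose $\zeta\in\U$ with $\psi(\zeta)\ne0$. The map $F\mapsto F(\zeta,\zeta,\cdot)$ is bounded from $H^r(\U^3)$ to $H^r(\U)$ for $r=1$ and $r=\infty$. Theorem \ref{main} thus gives $c\in(H^1(\U),H^\infty(\U))_{\theta,q}$, which is the nontrivial inclusion of \eqref{jones} in one variable.
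\end{remark}

\begin{thebibliography}{99}

\bibitem{ABKKW} N. Alon, G. Brightwell, H. A. Kierstead, A. V. Kostochka and P. Winkler, \emph{Dominating sets in $k$-majority tournaments}, J. Combin. Theory Ser. B \textbf{96} (2006), 374--387.

\bibitem{BCL} B. Berndtsson, S.-Y. A. Chang and K.-C. Lin, \emph{Interpolating sequences in the polydisc}, Trans. Amer. Math. Soc. \textbf{302} (1987), 161--169.

\bibitem{B1} J. Bourgain, \emph{New Banach space properties of the disc algebra and $H^\infty$}, Acta Math. \textbf{152} (1984), 1--48.

\bibitem{B2} J. Bourgain, \emph{Some consequences of Pisier's approach to interpolation}, Israel J. Math. \textbf{77} (1992), 165--185.

\bibitem{Ca} L. Carleson, \emph{An interpolation problem for bounded analytic functions}, Amer. J. Math. \textbf{80} (1958), 921--930.

\bibitem{CD} N. Chalmoukis and A. Dayan, \emph{Simply interpolating and Carleson sequences for Hardy spaces in the polydisc}, arXiv:2412.09099.

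\bibitem{Ch} S.-Y. A. Chang, \emph{Carleson measure on the bi-disc}, Ann. of Math. \textbf{109} (1979), 613--620.

\bibitem{Co} R. R. Coifman, \emph{A real variable characterization of $H^p$}, Studia Math. \textbf{51} (1974), 269--274.

\bibitem{FRS} C. Fefferman, N. M. Rivi\`ere and Y. Sagher, \emph{Interpolation between $H^p$ spaces: the real method}, Trans. Amer. Math. Soc. \textbf{191} (1974), 75--81.

\bibitem{Ga} J. B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem{Gr} L. Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer, 2014.

\bibitem{He} D. He, \emph{Square function characterization of weak Hardy spaces}, J. Fourier Anal. Appl. \textbf{20} (2014), 1083--1110.

\bibitem{J} P. W. Jones, \emph{$L^\infty$ estimates for the $\overline\partial$ problem in a half-plane}, Acta Math. \textbf{150} (1983), 137--152.

\bibitem{KX} S. V. Kislyakov and Q. Xu, \emph{Real interpolation and singular integrals}, St. Petersburg Math. J. \textbf{8} (1997), 593--615.

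\bibitem{KZ} S. V. Kislyakov and I. K. Zlotnikov, \emph{Interpolation for intersections of Hardy-type spaces}, arXiv:1903.09959.

\bibitem{P} G. Pisier, \emph{Interpolation between $H^p$ spaces and non-commutative generalizations I}, Pacific J. Math. \textbf{155} (1992), 341--368.

\bibitem{V} N. Th. Varopoulos, \emph{Sur un probl\`eme d'interpolation}, C. R. Acad. Sci. Paris S\'er. A \textbf{274} (1972), 1539--1542.

\bibitem{X} Q. Xu, \emph{Some properties of the quotient space $L^1(\mathbf T^d)/H^1(D^d)$}, Illinois J. Math. \textbf{37} (1993), 437--454.

\end{thebibliography}

\end{document}
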